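# Finite-State Generation of Random Vectors: The Knuth–Yao Problem in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which piecewise smooth densities on $[0,1]^d$ can be generated exactly, digit by digit, by a finite automaton that tosses a fair coin. They are the rational mixtures of Dirichlet laws with integer parameters on rational simplices. For polynomial densities we give an explicit criterion and show that it is decidable. The case $d=1$ was posed by Knuth and Yao and settled by Kindler and Romik in terms of the zeros of the density. For $d\ge2$, no condition on the zero set suffices. We also prove, without any smoothness assumption, that these mixtures are exactly the laws that can be generated in two multiplicatively independent bases.

## I. Introduction

A machine with finite memory tosses a fair coin and prints the binary digits of two numbers $X_1,X_2\in[0,1]$ side by side. Can $(X_1,X_2)$ have density proportional to $x_2^2-x_1^2x_2+x_1^4$?

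It cannot, although this polynomial has rational coefficients and vanishes only at the origin. With a plus sign in the middle, it can. Both facts follow from a classification that holds in every dimension.

The model is as follows. Let $Q=[0,1]^d$ and let $b\ge2$ be an integer. A *base-$b$ generator* is a finite automaton that, at each step, reads a fair bit, changes state, and writes a possibly empty word over $\{0,\ldots,b-1\}^d$. Its output $W_1W_2\cdots$ must be infinite almost surely. The law of $\sum_k b^{-k}W_k$ is then called *$b$-finite-state*.

Equivalently, a generator is a finite Markov chain that moves from state $s$ to state $t$ and writes the single letter $a$ with a rational probability $\pi(s;a,t)$. To get this form, split long words and eliminate silent moves by solving a rational linear system. Conversely, rational choices can be made by rejection sampling with finite memory.

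Knuth and Yao [1] introduced the model for $d=1$. They showed that an analytic distribution function generated in this way is a polynomial, and asked which polynomials occur. Kindler and Romik [2] (see also Vatan [3]) proved that a polynomial density on $[0,1]$ occurs if and only if it has rational coefficients and no irrational root in $[0,1]$. They also weakened "analytic" to "smooth". We know of no earlier classification for any $d\ge2$.

Call a law a *Dirichlet mixture* if it is a finite rational mixture of Dirichlet laws with integer parameters on rational simplices. We prove the following for all $d$.

1. A law with a piecewise smooth density is $b$-finite-state if and only if it is a Dirichlet mixture.
2. A polynomial density is $b$-finite-state if and only if it has nonnegative rational Bernstein coefficients on each simplex of some rational triangulation of $Q$. This property is decidable.
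3. An arbitrary law is finite-state in two multiplicatively independent bases if and only if it is a Dirichlet mixture.

The second statement is related to certificates of nonnegativity. Strictly positive polynomials on polytopes are treated by Handelman [4], and Pólya certificates for polynomials with zeros by Castle, Powers and Reznick [5]. Sloth [6] found a nonnegative polynomial with no Bernstein certificate on any triangulation. Sign conditions on extreme monomials appear in the work of Xu and Yao [7] on subdivision algorithms and of Lopez [8] on commutative rational series. We obtain a necessary and sufficient condition of this kind for rational triangulations.

The third statement is an analogue for measures of Cobham's theorem [9]. Analogues are known for subsets of $\mathbb R^d$ [10], [11] and for scalar refinement equations on the line [12], [13]. Like [10] and [13], we use the two bases to obtain invariance under all dilations near a point.

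Our generators use the recursive subdivision of a hypograph into cubes, as in Li and El Gamal [14], together with the finite automata for rational linear inequalities [15]. For the converse, we place the density in an invariant polyhedral cone, a device due to Heller [16]. We then build local certificates by induction on the number of rational relations satisfied by a point.

Section II constructs the generators, and Section III gives the criterion for polynomials. Section IV classifies piecewise smooth densities, and Section V treats two bases. The supporting proofs are in the Appendix.

### A. Notation

Let $\mathbb N=\{0,1,\ldots\}$. Polytopes, subspaces, hyperplanes and affine maps are *rational* if they are defined over $\mathbb Q$. A point is *generic* if it lies on no rational affine hyperplane.

On a simplex with barycentric coordinates $\lambda$, a polynomial of degree at most $N$ has a unique expansion $\sum_{|\beta|=N}c_\beta\lambda^\beta$. We call the $c_\beta$ its *Bernstein coefficients* of degree $N$.

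The operators $D_s$ and $T_v$ push measures forward by $x\mapsto sx$ and $x\mapsto x-v$. For a function $g$ on $Q$ and a letter $a$, let
$$Z_ag(x)=g\big((x+a)/b\big).$$
For $x\in\mathbb R^d$ we write $v_k=\lfloor b^kx\rfloor$ and $x^{(k)}=b^kx-v_k$.

We use the Minkowski–Weyl theorem in the following form: the intersection of a finitely generated convex cone with a linear subspace is finitely generated.

## II. Dirichlet Mixtures

**Definition 1 (Dirichlet mixture).** Let $\sigma$ be a rational simplex of any dimension $j\ge0$, with barycentric coordinates $\lambda$. A *Dirichlet law* on $\sigma$ has density proportional to $\lambda^\alpha$ with respect to $j$-dimensional volume, for some $\alpha\in\mathbb N^{j+1}$. A *Dirichlet mixture* is a finite convex combination, with rational weights, of Dirichlet laws on simplices in $Q$.

**Example 1.** Two states generate the uniform law on the triangle $0\le x_2\le x_1\le1$. The first state writes $(0,0)$ or $(1,1)$ with probability $1/4$ each and stays put. Otherwise it writes $(1,0)$ and moves to the second state, which writes uniform letters forever. Erasing the second coordinate gives the density $2x_1$.

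**Theorem 1.** *Every Dirichlet mixture is $b$-finite-state for every $b\ge2$.*

*Proof.* We first generate the uniform law on a rational polytope $P\subseteq[0,1]^n$ of dimension $j$. A coordinate that equals $1$ throughout $P$ is produced by the constant digit $b-1$, so assume there is none. Up to a set of zero $j$-volume, $P$ then has the form
$$P(c)=\{x\in[0,1)^n: g_i\cdot x\le c_i\text{ for all }i\},$$
with integer vectors $g_i$ and integers $c_i\le\|g_i\|_1$.

The part of $P(c)$ with first letter $a$ is $(P(c')+a)/b$, where
$$c_i'=\min\{bc_i-g_i\cdot a,\ \|g_i\|_1\}.$$
From state $c$, write $a$ and move to $c'$ with probability $b^{-j}\operatorname{vol}_jP(c')/\operatorname{vol}_jP(c)$. This number is rational, because the two polytopes are rational and lie in parallel $j$-planes. The probabilities telescope, so every output prefix has the correct law. Reachable states satisfy $|c_i|\le\|g_i\|_1$, so there are finitely many.

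Now write $\lambda^\alpha=\ell_1\cdots\ell_m$, where each $\ell_i$ is a barycentric coordinate of $\sigma$. The Dirichlet law is the $x$-marginal of the uniform law on the rational polytope
$$\{(x,z):x\in\sigma,\ 0\le z_i\le\ell_i(x)\text{ for }1\le i\le m\}.$$
Generate that law and erase the digits of $z$. A mixture needs only an initial rational choice. ∎

## III. Piecewise Bernstein Certificates

**Definition 2 (Certificates).** A polynomial $p$ is *certified* on a set if it is a sum of products of real affine functions that are nonnegative on that set. It is *piecewise certified* on a full-dimensional rational polytope $P$ if $P$ is covered by finitely many rational polytopes on which $p$ is certified.

A nonnegative affine function on a simplex is a nonnegative combination of the barycentric coordinates. Hence a polynomial certified on a simplex has nonnegative Bernstein coefficients of every large degree. After refining the cover, we see that $p$ is piecewise certified exactly when it has nonnegative Bernstein coefficients on each simplex of a rational triangulation of $P$.

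If $p(x)>0$, then $p$ is certified on every sufficiently small $d$-simplex containing $x$. Indeed, as the vertices tend to $x$, its Bernstein expansion tends to $p(x)(\sum_i\lambda_i)^N$. The difficulty therefore lies at the zeros.

Fix $m\ge\deg p$ and homogenize:
$$\hat p(x_0,x)=x_0^mp(x/x_0),\qquad \hat P=\{(x_0,x_0x):x_0\ge0,\ x\in P\}.$$

**Definition 3 (Corner forms).** A *chart* is an ordered decomposition $\mathbb R^{d+1}=E_0\oplus\cdots\oplus E_r$ into nonzero rational subspaces, with $r\ge0$. For $y=y_0+\cdots+y_r$ with $y_i\in E_i$, put
$$y(t)=y_0+t_1y_1+t_1t_2y_2+\cdots+t_1\cdots t_ry_r,\qquad \hat p(y(t))=\sum_{\nu\in\mathbb N^r}\hat p_\nu(y)\,t^\nu .$$
We call $\hat p_\nu$ a *corner form* if $\nu$ is coordinatewise minimal among the exponents with $\hat p_\nu\not\equiv0$. A point $y$ is *admissible* if no nonzero rational linear form vanishes at $y$, and $y(t)\in\hat P$ for all sufficiently small $t_1,\ldots,t_r>0$.

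**Theorem 2.** *Let $p$ be a nonzero real polynomial and $P$ a full-dimensional rational polytope.*

1. *Criterion. The polynomial $p$ is piecewise certified on $P$ if and only if, in every chart, every corner form is positive at every admissible point.*
2. *Cancellation. Let $\ell$ be a nonzero rational affine function that is nonnegative on $P$. If $\ell p$ is piecewise certified on $P$, then so is $p$.*
3. *Decidability. For $p$ with rational coefficients, it is decidable whether $p$ is piecewise certified on $P$.*

Appendix A contains the proof. The chart with $r=0$ requires $p$ to be positive at the generic points of $P$. For $d=1$ the other charts only test the sign of $p$ beside rational points, so we recover the condition of [2]. For $d\ge2$ they impose further conditions.

**Example 2.** Let $p_c=x_2^2+cx_1^2x_2+x_1^4$ on $[0,1]^2$, with rational $c>-2$. Its only zero is the origin, and it is certified if $c\ge0$. In the chart given by the three coordinate axes,
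$$\hat p_c(y(t))=y_0^2y_2^2\,t_1^2t_2^2+c\,y_0y_1^2y_2\,t_1^3t_2+y_1^4\,t_1^4 .$$
The exponents $(2,2)$, $(3,1)$, $(4,0)$ are pairwise incomparable. Every positive $y$ with rationally independent coordinates is admissible. Hence $p_c$ is not piecewise certified if $c<0$.

## IV. Piecewise Smooth Densities

Call a function $f$ on $Q$ *piecewise smooth* if it is $C^\infty$ on $\{x\in(0,1)^d:R(x)\ne0\}$ for some nonzero real polynomial $R$. This class includes all smooth functions and all semialgebraic functions.

**Theorem 3.** *Let $b\ge2$. A law on $Q$ with a piecewise smooth density is $b$-finite-state if and only if it is a Dirichlet mixture. In particular, a polynomial density is $b$-finite-state if and only if it has rational coefficients and satisfies the decidable criterion of Theorem 2 on $Q$.*

**Example 2 (continued).** The density proportional to $p_c$ is finite-state exactly when $c\ge0$. Yet $|p_c-p_0|\le|c|p_0/2$ on the square. So two rational polynomial densities can have a ratio arbitrarily close to $1$ while only one of them is finite-state.

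The proof uses the following relaxation of the finite-state property.

**Definition 4 (Regular measures).** Let $\mathcal F$ be a finite family of finite, nonnegative, compactly supported measures on $\mathbb R^d$. Write $\langle\mathcal F\rangle$ for the finite nonnegative combinations of integer translates of its members. A measure is *$b$-regular* if it belongs to $\langle\mathcal F\rangle$ for some such family with $D_b\mathcal F\subseteq\langle\mathcal F\rangle$.

An *invariant cone* is a finitely generated convex cone of polynomials, all nonnegative on $Q$, that is mapped into itself by every $Z_a$.

**Proposition 1.** *The following hold.*

1. *Generators. A $b$-finite-state law is $b$-regular and has rational moments.*
2. *Affine maps. Invertible rational affine maps preserve $b$-regularity.*
3. *Restrictions. If $\mu$ is $b$-regular, then so are its absolutely continuous part, its restriction to $[0,1)^d$, and its restriction to $\{x_d=0\}$ viewed in $\mathbb R^{d-1}$.*
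4. *Cones. If $f\,dx$ is $b$-regular, then $f|_Q$ lies in a finite-dimensional subspace of $L^1(Q)$ invariant under every $Z_a$. A polynomial $p$ lies in an invariant cone if and only if $p\mathbf 1_Q\,dx$ is $b$-regular.*

These properties are verified in Appendix B. We begin the analysis at generic points.

**Lemma 1.** *If $x$ is generic and $\ell$ is a nonzero real linear form, then $\ell(x^{(k)})$ takes infinitely many values.*

*Proof.* Suppose not, and choose $i<j$ with $\ell(x^{(i)})=\ell(x^{(j)})$. Then $\ell(x)=\ell(c)$ for the rational vector $c=(v_j-v_i)/(b^j-b^i)$.

Let $E$ be the real span of $\ker\ell\cap\mathbb Q^d$, a proper rational subspace. The rational vectors $r_k=b^kc-v_k$ satisfy $\ell(r_k)=\ell(x^{(k)})$, so they fall into finitely many classes modulo $E$. Thus $b^k(x-c)=x^{(k)}-r_k$ is bounded modulo $E$. This forces $x\in c+E$, a contradiction. ∎

**Lemma 2.** *A nonzero member $p$ of an invariant cone is positive at every generic point of $Q$.*

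*Proof.* Let the cone $K$ have generators $q_1,\ldots,q_M$. Suppose that $p$ vanishes to order exactly $n\ge1$ at a generic point $x$, with lowest Taylor term $H$. The polynomials
$$p_k(y)=b^{kn}p\big(b^{-k}(y+v_k)\big)=H(y-x^{(k)})+O(b^{-k})$$
belong to $K$. Write $p_k=\sum_{i\in I_k}c_{k,i}q_i$ with all $c_{k,i}>0$. The point $x^{(k)}$ is interior to $Q$, and $0\le c_{k,i}q_i\le p_k$ on $Q$. Hence every $q_i$ with $i\in I_k$ vanishes to order at least $n$ at $x^{(k)}$.

Let $I$ be a set that equals $I_k$ for infinitely many $k$, and let $x_I$ be a limit point of the corresponding $x^{(k)}$. Then $H(\cdot-x_I)$ lies in the span of $\{q_i:i\in I\}$. It therefore vanishes to order $n$ at every $x^{(k)}$ with $I_k=I$.

Let $\ell$ be a nonzero partial derivative of $H$ of order $n-1$. This is a linear form, and $\ell(x^{(k)})=\ell(x_I)$ whenever $I_k=I$. There are finitely many sets $I$, and they account for all but finitely many $k$. This contradicts Lemma 1. ∎

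The next lemma, proved in Appendix C, reduces the problem to polynomials.

**Lemma 3.** *If $f\,dx$ is $b$-regular and $f$ is piecewise smooth on $Q$, then $f$ agrees almost everywhere with a polynomial on each simplex of some rational triangulation of $Q$.*

The main step is to pass from generic points to all points.

**Lemma 4.** *If $f\,dx$ is $b$-regular and $f$ agrees almost everywhere with a polynomial $p$ on a full-dimensional rational polytope $P$, then $p$ is piecewise certified on $P$.*

*Proof.* Say that $p$ is *good* at $x\in P$ if some neighborhood of $x$ in $P$ is covered by finitely many rational polytopes on which $p$ is certified. By compactness it suffices to prove goodness at every point. Let $e(x)$ be the dimension of the space of rational affine functions vanishing at $x$. We induct on $e=e(x)$, for all $f$ and $P$ at once.

*Step 1: Normalization.* Choose rational affine coordinates $(u,z)\in\mathbb R^{d-e}\times\mathbb R^e$ in which $x=(u_0,0)$ and $u_0$ is generic. The inequalities of $P$ that are tight at $x$ involve only $z$. Near $x$, therefore, $P$ is the product of $\mathbb R^{d-e}$ with a rational polyhedral cone.

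Split that cone into rational simplicial cones and treat them separately. After a further rational affine change of coordinates, we may assume that $P=Q$ and $u_0\in(0,1)^{d-e}$. By parts 2–4 of Proposition 1, $p$ lies in an invariant cone $K$.

If $e=0$, Lemma 2 gives $p\equiv0$ or $p(x)>0$, so $p$ is good at $x$. Assume now that $e\ge1$. Put $|z|=z_1+\cdots+z_e$ and $\Delta=\{z\ge0:|z|=1\}$.

*Step 2: Covering the normal directions.* We claim that $\Delta$ is a finite union of rational $(e-1)$-simplices $\sigma$, each with the following property. There are $u_1\in(0,1)^{d-e}$ and $\tau\in(0,1)$ such that $z\mapsto q(u_1,\tau z)$ is certified on $\sigma$ for every $q\in K$.

Fix $\theta\in\Delta$. Choose $u_1$ and $\tau$ so that $1$, $\tau$ and the coordinates of $u_1$ are linearly independent over the field $\mathbb Q(\theta)$. A rational affine function vanishing at $y=(u_1,\tau\theta)$ must then have the form $\gamma\cdot z$ with $\gamma\cdot\theta=0$. In particular, $e(y)<e$.

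By Proposition 1(4), the induction hypothesis applies at $y$ to each generator of $K$. Intersecting the resulting covers, we cover a neighborhood of $y$ in $Q$ by finitely many rational polytopes on which all of $K$ is certified. Discard those that do not contain $y$.

In each remaining polytope, the inequalities tight at $y$ have the form $\gamma\cdot z\ge0$ with $\gamma$ rational. The others stay strict at $(u_1,\tau z)$ for $z$ in a small rational box around $\theta$. Within that box, the polytopes therefore pull back under $z\mapsto(u_1,\tau z)$ to rational polytopes. These cover a neighborhood of $\theta$ in $\Delta$. Triangulate their intersections with $\Delta$ that have dimension $e-1$. Compactness of $\Delta$ gives the claim.

*Step 3: Leading coefficients.* Fix one such $(\sigma,u_1,\tau)$. Extend the barycentric coordinates of $\sigma$ to linear forms $\lambda(z)$ on $\mathbb R^e$. For large $N$, define polynomials $h_\beta[q]$, depending linearly on $q$, by
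$$q(u,tz)=\sum_{|\beta|=N}h_\beta[q](u,t)\,\lambda(z)^\beta\qquad(z\in\Delta).\tag{1}$$
Since $K$ is finitely generated, we can choose $N$ so that $h_\beta[q](u_1,\tau)\ge0$ for all $\beta$ and all $q\in K$. For letters of the form $(a,0)$ we have
$$h_\beta[Z_{(a,0)}q](u,t)=h_\beta[q]\big((u+a)/b,\ t/b\big).\tag{2}$$
Iterating gives
$$h_\beta[q]\big(b^{-k}(u_1+v),\ b^{-k}\tau\big)\ge0\qquad\big(q\in K,\ v\in\{0,\ldots,b^k-1\}^{d-e}\big).\tag{3}$$

Fix $\beta$ with $h_\beta[p]\not\equiv0$, and let $t^n$ be the largest power of $t$ dividing it. Define
$$K'=\{q\in K:t^n\text{ divides }h_\beta[q]\},\qquad g[q](u)=t^{-n}h_\beta[q](u,t)\big|_{t=0}.$$
The cone $K'$ is finitely generated by Minkowski–Weyl. By (2), it is invariant under each $Z_{(a,0)}$, and $g[Z_{(a,0)}q]=b^{-n}Z_ag[q]$.

For $q\in K'$, divide (3) by $(b^{-k}\tau)^n$ and let $k\to\infty$, with $b^{-k}v$ tending to any given point. This shows that $g[q]\ge0$ on $[0,1]^{d-e}$. Thus $g[K']$ is an invariant cone in $d-e$ variables that contains the nonzero polynomial $g[p]$. Lemma 2 gives $g[p](u_0)>0$. If $e=d$, the same conclusion holds because $g[p]$ is a nonzero nonnegative constant.

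*Step 4: The certificate.* By Step 3, each nonzero $h_\beta[p]$ equals $t^{n_\beta}r_\beta(u,t)$ with $r_\beta(u_0,0)>0$. Substituting $z/|z|$ for $z$ and $|z|$ for $t$ in (1) gives the polynomial identity
$$|z|^Np(u,z)=\sum_\beta |z|^{n_\beta}\,r_\beta(u,|z|)\,\lambda(z)^\beta .$$
The polynomials $r_\beta(u,|z|)$ are positive at $x$. They are therefore certified on a small rational simplex $U$ with $x$ in its interior.

Hence $|z|^Np$ is certified on the full-dimensional rational polytope $U\cap Q\cap\{\lambda(z)\ge0\}$. By repeated use of Theorem 2(2), $p$ is piecewise certified there. As $\sigma$ varies, these polytopes cover a neighborhood of $x$ in $Q$. ∎

Finally, real weights can be replaced by rational ones.

**Lemma 5.** *A finite-state law that is a finite nonnegative real combination of Dirichlet laws is a Dirichlet mixture.*

*Proof.* Keep the Dirichlet laws of positive weight. Their simplices lie in $Q$. All the laws involved have rational moments, by Theorem 1 and Proposition 1(1). The nonnegative weight vectors that match all moments thus form a nonempty rational polyhedron, which contains a rational point. Moments determine a measure on $Q$. ∎

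*Proof of Theorem 3.* Sufficiency is Theorem 1. Conversely, suppose the law is $b$-finite-state. By Proposition 1(1) and Lemmas 3 and 4, its density has nonnegative Bernstein coefficients on each of finitely many rational simplices that tile $Q$. Lemma 5 shows that it is a Dirichlet mixture.

For the polynomial case, note that $\int_\sigma\lambda^\alpha\,dx$ is rational for every rational $d$-simplex $\sigma$. So a piecewise certified density with rational coefficients is a Dirichlet mixture. Conversely, a Dirichlet mixture with polynomial density $p$ uses only $d$-simplices. Cutting $Q$ along all their facets shows that $p$ is piecewise certified and has rational coefficients. ∎

## V. Generation in Two Bases

In a single base, the smoothness assumption cannot be dropped. For example, the Cantor measure is $3$-finite-state. A second base removes the need for it. Recall that $b_1,b_2\ge2$ are *multiplicatively independent* if $\log b_1/\log b_2$ is irrational.

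**Theorem 4.** *For a probability measure $\mu$ on $Q$, the following are equivalent.*

1. *$\mu$ is finite-state in two multiplicatively independent bases.*
2. *$\mu$ is finite-state in every base.*
3. *$\mu$ is a Dirichlet mixture.*

The missing smoothness is supplied by the next lemma, which is proved in Appendix D.

**Lemma 6.** *A measure that is regular in two multiplicatively independent bases has a $C^\infty$ density outside a finite union of rational hyperplanes.*

*Proof of Theorem 4.* By Theorem 1, only $1\Rightarrow3$ needs proof. By Lemma 5, it suffices to show that a measure regular in both bases is a finite nonnegative combination of Dirichlet laws. We induct on $d$, the case $d=0$ being trivial. By Proposition 1(2), we may assume that the measure $\mu$ is supported in $Q$.

Let $H_1,\ldots,H_M$ be the hyperplanes from Lemma 6. Then
$$\mu=\mu_{\rm ac}+\sum_i\mu|_{H_i\setminus(H_1\cup\cdots\cup H_{i-1})}.$$
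The absolutely continuous part $\mu_{\rm ac}$ has the required form by Proposition 1(3) and Lemmas 3 and 4. Each $\mu|_{H_i}$ has that form by parts 2 and 3 of Proposition 1 and the induction hypothesis. A Dirichlet law gives every hyperplane mass $0$ or $1$, so removing $H_1,\ldots,H_{i-1}$ only deletes some terms of the combination. ∎

## VI. Conclusion

Dirichlet mixtures account for all finite-state laws with piecewise smooth densities, and for all laws that are finite-state in two independent bases. For polynomial densities, positivity of the corner forms replaces the one-dimensional condition on irrational roots.

Two questions are not addressed here. Our decision procedure comes with no useful bound on its running time or on the size of the generator. Also, our generators write all coordinates at the same pace, and the classification does not cover machines that may advance the coordinates at different speeds.

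## Appendix

### A. Proof of Theorem 2

*Necessity in part 1.* Fix a chart. Let $\ell$ be a nonzero rational linear form, and let $i$ be the first index with $\ell|_{E_i}\ne0$. As an identity in $y$ and $t$,
$$\ell(y(t))=t_1\cdots t_i\,\big(\ell(y_i)+O(t)\big),\tag{4}$$
where $O(t)$ denotes a polynomial in the ideal $(t_1,\ldots,t_r)$. Consequently:

$(*)$ Multiplying a form by $\ell$ translates its minimal exponents and multiplies its corner forms by $\ell(y_i)$.

Now fix an admissible $y$. Then $\ell(y_i)\neq0$, so $\ell(y(t))$ has constant sign for small positive $t$. Take a rational triangulation that certifies $p$. Applying this observation to all its homogenized barycentric coordinates, we see that $y(t)$ stays in the cone over a single simplex. For that simplex,
$$x_0^{N-m}\hat p=\sum_\beta c_\beta\lambda^\beta,$$
where we list only the terms with $c_\beta>0$.

By (4), each term becomes $t^{\gamma(\beta)}(M_\beta+O(t))$, where the form $M_\beta$ is positive at $y$. The minimal exponents of the sum are therefore the minimal $\gamma(\beta)$, and their coefficients are positive at $y$. The leading coefficient of $x_0$ in (4) is also positive. By $(*)$, the corner forms of $\hat p$ are positive at $y$.

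*Sufficiency in part 1.* Suppose that the criterion holds but $p$ is not piecewise certified. Cut successively by all rational hyperplanes, each time keeping a part on which $p$ is not piecewise certified. This gives full-dimensional rational polytopes $P=P_0\supseteq P_1\supseteq\cdots$.

Write $\ell\succ0$ if $\ell$ is a nonzero rational linear form that is nonnegative on some $\hat P_j$. This is a total order, compatible with addition, on the space $L_0$ of rational linear forms.

We recall the standard lexicographic description of such orders [17]. Suppose a subspace $L_i\ne0$ has been defined. No nontrivial nonnegative combination of its positive elements vanishes, since a real relation would give a rational one. By separation, some nonzero real-valued linear functional $\phi_i$ on $L_i$ is nonnegative on all of them. Set $L_{i+1}=\ker\phi_i$, choose a complement $L_i=L_i'\oplus L_{i+1}$, and continue until $L_{r+1}=0$.

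Let $E_0\oplus\cdots\oplus E_r$ be the chart dual to $L_0'\oplus\cdots\oplus L_r'$, and let $y_i\in E_i$ represent $\phi_i$ on $L_i'$. Then $\ell\succ0$ exactly when the first nonzero number among $\ell(y_0),\ldots,\ell(y_r)$ is positive. Rescale the $y_i$ by positive factors so that no nonzero rational form vanishes at $y=\sum_i y_i$. The forms defining $\hat P$ are positive in the order, so $y$ is admissible by (4).

Let $S$ be the semiring generated by the nonnegative constants and the real linear forms that are nonnegative on some $\hat P_j$. For $G\in S$, write $F\ll G$ if $\varepsilon G\pm F\in S$ for every $\varepsilon>0$. For fixed $G$, such $F$ form a vector space. The identity
$$2(GG'\pm FF')=(G+F)(G'\pm F')+(G-F)(G'\mp F')$$
shows that
$$F\ll G\ \text{ and }\ G'\pm F'\in S\quad\Longrightarrow\quad FF'\ll GG'.\tag{5}$$

Choose $s_i\in L_i'$ with $s_i\succ0$. Comparison with rational multiples of $s_i$ gives
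$$s_j\ll s_i\quad(j>i),\qquad \ell-\frac{\ell(y)}{s_i(y)}\,s_i\ll s_i\quad(\ell\in L_i').\tag{6}$$

For $\hat p_\nu\not\equiv0$, put $\nu_0=m$ and $\nu_{r+1}=0$. Then $\hat p_\nu$ is homogeneous of degree $\nu_i-\nu_{i+1}$ in the $E_i$-component. Let $G_\nu=\prod_is_i^{\nu_i-\nu_{i+1}}$ and $c_\nu=\hat p_\nu(y)/G_\nu(y)$. Expanding $\hat p_\nu$ by (5) and (6) gives
$$\hat p_\nu-c_\nu G_\nu\ll G_\nu.$$

Suppose that $\nu'\ge\nu$ and $\nu'\ne\nu$. List the $m$ factors of $G_{\nu'}$ and of $G_\nu$ by increasing index. Since $\nu_i$ counts the factors of index at least $i$, each factor of $G_{\nu'}$ has index at least that of the matching factor of $G_\nu$, and one has larger index. Hence $G_{\nu'}\ll G_\nu$, and so $\hat p_{\nu'}\ll G_\nu$.

Assign each nonminimal exponent to a minimal one below it. This yields
$$\hat p=\sum_{\nu\text{ minimal}}(c_\nu G_\nu+F_\nu),\qquad F_\nu\ll G_\nu.$$
By the criterion, every $c_\nu$ in this sum is positive, so $\hat p\in S$. Setting $x_0=1$ certifies $p$ on some $P_j$, a contradiction.

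*Part 2.* At an admissible point, the homogenization of $\ell$ has positive leading coefficient in (4). Apply $(*)$ and part 1.

*Part 3.* Run two searches in parallel. The first enumerates rational triangulations and degrees, looking for nonnegative Bernstein coefficients.

The second runs through all charts and their corner forms. For each it considers the set
$$Y=\{y:\hat p_\nu(y)\le0,\ \ y(t)\in\hat P\text{ for all sufficiently small }t>0\},$$
which is semialgebraic over $\mathbb Q$. Quantifier elimination and cylindrical decomposition effectively partition such a set into finitely many connected analytic cells, in each of which the algebraic points are dense [18].

By analyticity and Baire's theorem, a cell contains an admissible point exactly when no nonzero rational linear form vanishes on the whole cell. This holds exactly when some finite set of its algebraic points has the same property. For a given finite set, the property is tested by linear algebra in a number field. The second search enumerates all these finite sets, interleaving over charts, corner forms and cells.

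By part 1, exactly one of the two searches halts. ∎

### B. Proof of Proposition 1

1) Let $\mu_s$ be the law generated from state $s$. Then
$$D_b\mu_s=\sum_{a,t}\pi(s;a,t)\,T_{-a}\mu_t,$$
which gives regularity. Let $\Pi$ be the transition matrix and $m_\alpha$ the vector of $\alpha$-moments of the $\mu_s$. The identity expresses $(b^{|\alpha|}I-\Pi)m_\alpha$ as a rational combination of lower moments. This matrix is invertible for $|\alpha|\ge1$, so all moments are rational by induction.

2) Let $A(x)=Lx+c$, and let $N$ be a common denominator for $L$ and $c$. Use the family of all $T_uA_*\eta$ with $\eta\in\mathcal F$ and $u\in N^{-1}\{0,\ldots,N-1\}^d$. The claim follows from
$$A_*T_v=T_{Lv}A_*,\qquad D_bA_*=T_{(1-b)c}A_*D_b,\qquad D_bT_u=T_{bu}D_b.$$

3) Taking absolutely continuous parts commutes with translations and dilations.

For the cube, use the finitely many nonzero restrictions to $[0,1)^d$ of integer translates of members of $\mathcal F$. Dilating such a restriction gives a member of $\langle\mathcal F\rangle$ restricted to $[0,b)^d$, which splits over unit cubes.

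For the hyperplane, use the restrictions to $\{x_d=0\}$ of the integer translates in the last coordinate. Only finitely many are nonzero, and this restriction commutes with $D_b$.

4) We may take $\mathcal F$ absolutely continuous. Restrict the densities of the members of $\langle\mathcal F\rangle$ to $Q$. They form a finitely generated cone of nonnegative functions. It is invariant under $Z_a$, because $g((x+a)/b)$ is the density of $b^dT_aD_b(g\,dx)$. Its span is the required subspace. If the cone contains a polynomial $p$, intersect it with the polynomials of degree at most $\deg p$ to get an invariant cone.

Conversely, the generators $q$ of an invariant cone give a suitable family, since
$$D_b(q\mathbf 1_Q\,dx)=b^{-d}\sum_aT_{-a}\big((Z_aq)\mathbf 1_Q\,dx\big).\qquad∎$$

### C. Proof of Lemma 3

Let $f$ be smooth on $U=(0,1)^d\setminus\{R=0\}$, where we may take $R$ squarefree. Let $V$ be the subspace from Proposition 1(4). It contains all the functions
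$$f_{k,v}=f\big(b^{-k}(\cdot+v)\big)\big|_Q,\qquad v\in\{0,\ldots,b^k-1\}^d.$$

*The pieces are polynomial.* Let $V_\infty$ consist of the members of $V$ with a smooth representative on $Q$. On $V_\infty$, the functional $\delta_\alpha g=\partial^\alpha g(0)$ satisfies $\delta_\alpha\circ Z_0=b^{-|\alpha|}\delta_\alpha$. Since $Z_0$ has finitely many eigenvalues, there is an $n$ such that $\delta_\alpha=0$ whenever $|\alpha|=n$.

For each $b$-adic rational point $w\in U$ and all large $k$, the function $f(w+b^{-k}\cdot)$ belongs to $V_\infty$. So the derivatives of $f$ of order $n$ vanish on a dense subset of $U$, and $f$ is locally polynomial on $U$.

*The walls are rational hyperplanes.* Finitely many of the $f_{k,v}$ span all of them. Hence there is one nonzero polynomial $R^*$ such that every $f_{k,v}$ is locally polynomial, up to null sets, on $(0,1)^d\setminus\{R^*=0\}$.

The algebraic set $\Sigma=\{R=0,\ \nabla R=0\}$ has dimension at most $d-2$, because $R$ is squarefree. Near any other zero of $R$ in the open cube, the zero set is a connected analytic hypersurface $M$, and $f$ equals polynomials $p_+$ and $p_-$ on its two sides. We claim that $M$ lies in a rational hyperplane if $p_+\ne p_-$.

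Otherwise generic points are dense in $M$, by analyticity and Baire's theorem. For a generic $x\in M$, the function $f_{k,v_k}$ is not locally polynomial along $x^{(k)}+b^k(M-x)$ near $x^{(k)}$. By analytic continuation,
$$R^*\big(x^{(k)}+b^k(y-x)\big)=0\qquad(y\in M,\ k\ge0).\tag{7}$$

Let $k\to\infty$ along a subsequence on which $x^{(k)}$ converges. Then (7) shows that $R^*$ vanishes on a translate of the tangent hyperplane of $M$ at $x$. A nonzero polynomial vanishes on only finitely many hyperplanes. So the tangent direction of $M$ takes finitely many values on a dense set, and is therefore constant.

Thus $M$ is an open subset of a hyperplane $\{\ell=\text{const}\}$. By (7), $R^*$ vanishes on every hyperplane $\{\ell=\ell(x^{(k)})\}$. This contradicts Lemma 1 and proves the claim.

The rational hyperplanes so obtained lie in $\{R=0\}$, so there are finitely many. On each open cell $\Omega$ into which they cut the cube, $f$ is locally polynomial on $\Omega\setminus\Sigma$, up to null sets. This set is connected, since $\Sigma$ has codimension at least two. Hence $f$ is a single polynomial on $\Omega$. Triangulating the cells finishes the proof. ∎

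### D. Proof of Lemma 6

Let $\Gamma=\{b_1^ib_2^j:i,j\in\mathbb N\}$. We use two published results.

- *Furstenberg's theorem* [19]. For irrational $x$, the orbit $\Gamma x$ is dense in $\mathbb R/\mathbb Z$.
- *Elliptic regularity* [20]. Suppose that a linear differential operator with smooth coefficients is elliptic at $y$ and annihilates a distribution near $y$. Then the distribution is $C^\infty$ near $y$.

The first implies that every nonempty closed $\Gamma$-invariant subset of $\mathbb R^d/\mathbb Z^d$ contains a rational point. Indeed, its first projection contains a rational point. After multiplying by a power of $b_1b_2$, that point is fixed by $b_1^h$ and $b_2^h$ for some $h\ge1$. Now apply induction on $d$ to the fiber over it, with bases $b_1^h$ and $b_2^h$.

Fix $N\ge1$ and put $\Lambda=N^{-1}\mathbb Z^d$. Let $B$ be the open unit ball. Let $\mathcal M$ be the linear span of the measures $T_vD_s\mu$ with $v\in\Lambda$ and $s\in\Gamma$. It is invariant under these translations and dilations.

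*Step 1: The restrictions of $\mathcal M$ to $B$ form a finite-dimensional space.* By $b_2$-regularity, the pieces $(T_vD_{b_2^j}\mu)|_{[0,1)^d}$, with $v\in\mathbb Z^d$ and $j\ge0$, span a finite-dimensional space. Choose finitely many pieces that span it. Each is $b_1$-regular by parts 2 and 3 of Proposition 1.

Every $D_{b_2^j}\mu$ is a linear combination of integer translates of the chosen pieces. Hence $\mathcal M$ lies in the span of the $\Lambda$-translates of one finite family of compactly supported measures. Only finitely many of these translates meet $B$.

*Step 2: Invariance under all dilations.* Let $G$ be the space of germs at $0$ of members of $\mathcal M$. By Step 1, there is a $\rho>0$ such that any member of $\mathcal M$ with zero germ vanishes on $\rho B$. Each $D_s$ with $s\in\Gamma$ acts injectively, and hence bijectively, on $G$.

Given $g\in G$ and $s\in\Gamma$, choose $\eta_s\in\mathcal M$ with germ $D_s^{-1}g$. For $s'\in\Gamma$, the measures $D_{s'}\eta_{ss'}$ and $\eta_s$ have the same germ, so they agree on $\rho B$. The restrictions $(D_s\eta_s)|_{s\rho B}$ therefore glue to a signed Radon measure $\tilde g$ on $\mathbb R^d$, independent of the choices.

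The map $g\mapsto\tilde g$ is linear and commutes with $D_s$ for $s\in\Gamma$. Its image $\tilde G$ has these properties:

- Every member of $\mathcal M$ agrees on $\rho B$ with a member of $\tilde G$.
- Every member of $\tilde G$ agrees on any given bounded set with a member of $\mathcal M$.
- The space $\tilde G$ is invariant under the group of dilations generated by $\Gamma$.

That group is dense in $(0,\infty)$, and a finite-dimensional space of distributions is closed. So $\tilde G$ is invariant under $D_s$ for all real $s>0$.

Write $\mathcal E_w=(x-w)\cdot\nabla$. Differentiating in $s$ shows that $\mathcal E_0$ preserves $\tilde G$. Hence $\chi(\mathcal E_0)\tilde G=0$ for some monic polynomial $\chi$ of degree $m\ge1$.

*Step 3: Ellipticity.* By the first property and translation invariance, $\chi(\mathcal E_v)$ annihilates $\mathcal M$ on $v+\rho B$ for every $v\in\mathbb Z^d$. By the second property, it also annihilates $\tilde G$ there. Applying this to $D_s\tilde g$, we obtain
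$$\chi(\mathcal E_{v/s})\,\tilde g=0\text{ near }y\quad\text{whenever }s>0,\ v\in\mathbb Z^d,\ sy-v\in\rho B.\tag{8}$$

Choose open balls $U_1,\ldots,U_d\subseteq\rho B$ such that any vectors taken one from each are linearly independent. For each $j$, choose a real $\mathbb Z^d$-periodic trigonometric polynomial $\psi_j$ that has positive mean and is negative outside $U_j+\mathbb Z^d$. Let $\mathcal H$ be the finite union of the hyperplanes $\{k\cdot y=0\}$, over the nonzero frequencies $k$ of the $\psi_j$.

If $y\notin\mathcal H$, the long-run average of $\psi_j(sy)$ over $s>0$ equals the mean of $\psi_j$. So there are $s_j>0$ and $n_j\in\mathbb Z^d$ with $s_jy-n_j\in U_j$. Put $w_j=n_j/s_j$. By (8), the operator $\sum_j\chi(\mathcal E_{w_j})^2$ annihilates $\tilde G$ near $y$. Up to sign, its principal symbol at $y$ is
$$\sum_{j=1}^d\big((y-w_j)\cdot\xi\big)^{2m}.$$
This is positive for $\xi\ne0$, because the vectors $y-w_j$ are linearly independent. Every member of $\tilde G$ is therefore smooth outside $\mathcal H$.

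*Step 4: Returning to $\mu$.* Let $x\in\mathbb R^d$. The closure of $\Gamma x$ in the torus contains a rational point. Apply Steps 1–3 with $N$ a denominator of that point. There are then $s\in\Gamma$ and $v\in\Lambda$ with $sx-v\in\rho B$.

On $\rho B$, the measure $T_vD_s\mu$ agrees with a member of $\tilde G$. So, in a neighborhood of $x$, the measure $\mu$ is smooth outside $(\mathcal H+v)/s$, which is a finite union of rational hyperplanes. Finitely many such neighborhoods cover the support of $\mu$. ∎
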